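\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Noferini--Williams theorems on Smith forms\\ by change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_g$ be the companion matrix of a monic polynomial $g$. Noferini and Williams proved that, over an elementary divisor domain, if $f=zF$ and $g=zG$ with $z$ monic, then $f(C_g)$ is equivalent to $F(C_G)\oplus 0$. We prove this in a few lines, over any commutative ring, by writing down two bases of $R[t]/\ideal{g}$. We also give a short proof of their second theorem, which determines the Smith form of the circulant matrices of torus knots, and hence the homology of the Brieskorn manifolds $M(r,s,n)$ with $r,s$ coprime. That proof uses no cyclotomic factorization, resultants or case distinctions.
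\end{abstract}

\section{Statements, previous work, and what is new}

Rings are commutative with $1\neq0$. We write $A\sim B$ if $UAV=B$ for some matrices $U,V$ invertible over the base ring. An \emph{elementary divisor domain} (EDD) is an integral domain over which every matrix has a Smith form. Invariant factors and determinantal divisors are taken up to units, and $\Z_k=\Z/k\Z$. The companion matrix of $g=t^n+g_{n-1}t^{n-1}+\dots+g_0$ is
\[
C_g=\begin{bmatrix}-g_{n-1}&\cdots&-g_1&-g_0\\ 1&&&\\ &\ddots&&\\ &&1&0\end{bmatrix}.
\]
For $g=1$ this is the empty matrix, whose determinant is $1$.

We prove all four headline results of Noferini and Williams \cite{NW21}. The main one is the following, which they prove when $R$ is an EDD.

\begin{theorem}\label{A}
Let $R$ be any commutative ring. Let $f=zF$ and $g=zG$ in $R[t]$, where $g$ and $z$ are monic, and let $m=\deg z$. Then
\[
f(C_g)\sim F(C_G)\oplus 0_{m\times m}.
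\]
In particular, if $R$ is an EDD, the invariant factors of $f(C_g)$ are exactly those of $F(C_G)$ followed by $m$ zeros.
\end{theorem}

\begin{corollary}\label{B}
If $R$ is an EDD and $z$ is the monic greatest common divisor of $f$ and $g$, then the last non-zero determinantal divisor of $f(C_g)$ is $\Res(F,G)=\prod_{G(\theta)=0}F(\theta)$, the roots being counted with multiplicity.
\end{corollary}

For the other two results, let $r,s,n$ be positive integers with $\gcd(r,s)=1$, and put
\[
\Delta=\frac{(t^{rs}-1)(t-1)}{(t^r-1)(t^s-1)},\qquad
x=\gcd(r,n),\quad y=\gcd(s,n),\quad a=\frac rx,\quad b=\frac sy .
\]
Thus $\Delta\in\Z[t]$ is the Alexander polynomial of the torus knot $K(r,s)$.

\begin{theorem}\label{C}
The cokernel of the integer circulant matrix $\Delta(C_{t^n-1})$ is isomorphic to
\begin{equation}\label{group}
\Z_a^{\,y-1}\oplus\Z_b^{\,x-1}\oplus\Z^{(x-1)(y-1)}.
\end{equation}
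If $x\le y$, as we may assume by symmetry, the invariant factors of this matrix are $a$ (repeated $y-x$ times), $ab$ (repeated $x-1$ times) and $0$ (repeated $(x-1)(y-1)$ times), all remaining ones being $1$.
\end{theorem}

\begin{corollary}\label{D}
If also $r,s,n\ge2$, the Brieskorn manifold $M=M(r,s,n)$ has
\[
H_1(M)\cong\begin{cases}
\Z_a^{\,y-x}\oplus\Z_{ab}^{\,x-1}\oplus\Z^{(x-1)(y-1)}&\text{if }x\le y,\\
\Z_b^{\,x-y}\oplus\Z_{ab}^{\,y-1}\oplus\Z^{(x-1)(y-1)}&\text{if }y\le x.
\end{cases}
\]
\end{corollary}

\paragraph{Previous proofs.}
The only earlier proof of Theorem~\ref{A} that I know is the original one; the sequel \cite{NW25} quotes the theorem from \cite{NW21}. That proof first conjugates $C_g$ to a block triangular matrix by an explicit Toeplitz computation \cite[Lemma~5.1]{NW21}. It then reduces $z(C_g)$ by block elimination \cite[Lemma~5.3]{NW21}. The resulting Schur complement vanishes by a rank count, which comes from eigenvalues in the algebraic closure of the fraction field. Finally, the two reductions are combined using a lemma on polynomials in block triangular matrices \cite[Lemma~5.4]{NW21}.

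The proof of Theorem~\ref{C} in \cite[Sections~6--7]{NW21} factors $\Delta$ and $t^n-1$ into cyclotomic polynomials. It uses the machinery of Theorem~\ref{A}, formulas for cyclotomic resultants, two splitting theorems for Smith forms, and three lemmas on contents and Frobenius congruences. It works one prime at a time and treats $x=1$ and $x>1$ separately. The homology in Corollary~\ref{D} can also be obtained from Orlik's algorithm, proved for Brieskorn manifolds by Randell \cite{Ran}, or from the work of Hertling and Mase on integral monodromy \cite{HM}. These are much more general results, with substantial proofs.

\paragraph{What is new.}
The contribution is the two proofs below, together with the removal of the hypothesis on $R$ from the equivalence in Theorem~\ref{A}. Each proof writes down bases in which the answer can be read off. Theorem~\ref{A} needs only division by a monic polynomial. Theorem~\ref{C} needs in addition B\'ezout's identity, the Chinese remainder theorem for integers, and uniqueness of invariant factors. Neither proof uses the other, or any of the auxiliary results listed above.

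\paragraph{Credit for ingredients.}
Viewing $f(C_g)$ as a multiplication operator is classical, and is used in \cite{NW21,NW25}. Bases of monic polynomials of successive degrees are also standard, and appear in the proof of the swap theorem in \cite{NW25}. Over $\Z$, the kernel and image of multiplication by a monic divisor of $g$ are described in \cite[Lemma~2.8]{HM}; our two bases are adapted to these submodules. When $r,s$ are primes, identity \eqref{ideal} below is a case of the R\'edei--de~Bruijn--Schoenberg theorem (see \cite{dB}). The two-variable presentation to which it leads is the algebraic counterpart of Pham's description \cite{Pham} of the homology of the curve $X^r+Y^s=1$. We prove what we need directly.

\section{Proof of Theorem \ref{A}}

Let $g\in R[t]$ be monic of degree $n$. By division with remainder, $R[t]/\ideal g$ is a free $R$-module with basis $t^{n-1},\dots,t,1$. We write the images of basis vectors as the rows of a matrix. Then $C_g$ is the matrix of multiplication by $t$, so
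\begin{equation}\label{mult}
f(C_g)\text{ is the matrix of multiplication by $f$ on }R[t]/\ideal g.
\end{equation}
A triangular matrix with ones on the diagonal is invertible over any ring, so
\begin{equation}\label{basis}
\text{any monic polynomials of degrees $0,1,\dots,n-1$ form a basis of }R[t]/\ideal g.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
The polynomial $G$ is monic of degree $d=n-m$. By \eqref{basis}, both
\begin{align*}
\mathcal B&=(t^{d-1},\dots,t,1;\ \ t^{m-1}G,\dots,tG,G),\\
\mathcal B'&=(t^{d-1}z,\dots,tz,z;\ \ t^{m-1},\dots,t,1)
\end{align*}
are bases of $R[t]/\ideal g$. Multiplication by $f$ kills the last $m$ vectors of $\mathcal B$, because $fG=Fg$. For the first $d$ vectors, write $F(C_G)=(c_{ij})$. By \eqref{mult} applied to $F$ and $G$,
\[
F\,t^{d-i}\equiv\sum_{j=1}^d c_{ij}\,t^{d-j}\pmod G,
\qquad\text{and so}\qquad
f\,t^{d-i}\equiv\sum_{j=1}^d c_{ij}\,t^{d-j}z\pmod g
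\]
on multiplying by $z$. Thus, with $\mathcal B$ in the source and $\mathcal B'$ in the target, multiplication by $f$ has matrix $F(C_G)\oplus0_{m\times m}$. By \eqref{mult}, this matrix is equivalent to $f(C_g)$.

The last assertion holds because the Smith form is unique, and appending zeros to its diagonal gives another Smith form.
\end{proof}

The equivalence is explicit. If the rows of $P$ and $P'$ are the coefficient vectors of $\mathcal B$ and $\mathcal B'$, then $P\,f(C_g)\,P'^{-1}=F(C_G)\oplus0_{m\times m}$.

\begin{proof}[Proof of Corollary \ref{B}]
An EDD is a GCD domain, so by Gauss's lemma $F$ and $G$ remain coprime over its fraction field. The characteristic polynomial of $C_G$ is $G$. Triangularizing $C_G$ over a splitting field therefore gives $\det F(C_G)=\prod_{G(\theta)=0}F(\theta)\ne0$. This is the only non-zero minor of order $d$ of $F(C_G)\oplus0_{m\times m}$, and all larger minors vanish. Equivalent matrices have the same determinantal divisors, so Theorem~\ref{A} gives the result.
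\end{proof}

\section{Proof of Theorem \ref{C}}

By \eqref{mult}, the cokernel in question is the additive group of the ring
\[
H=\Z[t]/\ideal{\Delta,\ t^n-1}.
\]
Write $N_k(t)=1+t+\dots+t^{k-1}$.

\medskip\noindent\emph{Step 1: replace $\Delta$ by two geometric sums.}
Choose positive integers $p,q$ with $pr=qs+1$. Then $N_{pr}-tN_{qs}=1$. Since $N_r\mid N_{pr}$ and $N_s\mid N_{qs}$, the polynomials $N_r$ and $N_s$ generate the unit ideal of $\Z[t]$. By the definition of $\Delta$, we have $\Delta N_r=N_r(t^s)$ and $\Delta N_s=N_s(t^r)$. Hence
\begin{equation}\label{ideal}
\ideal{\Delta}=\ideal{N_r(t^s),\ N_s(t^r)}.
\end{equation}

\medskip\noindent\emph{Step 2: separate the variables.}
In $H$ we have $t^n=1$, and also $t^{rs}=1$ because $\Delta\mid t^{rs}-1$. Since $\gcd(rs,n)=xy$, these two relations together are equivalent to $t^{xy}=1$. So \eqref{ideal} gives
\[
H=S/\ideal{N_r(u),\,N_s(v)},\qquad\text{where}\quad S=\Z[t]/\ideal{t^{xy}-1},\quad u=t^s,\quad v=t^r.
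\]
The powers of $t$ in $S$ form a cyclic group of order $xy$, which is a $\Z$-basis of $S$. As $\gcd(s,xy)=y$ and $\gcd(r,xy)=x$, the elements $u$ and $v$ have the coprime orders $x$ and $y$. This basis is therefore $\{u^iv^j:0\le i<x,\ 0\le j<y\}$.

\medskip\noindent\emph{Step 3: change basis.}
Each $N_k$ is monic of degree $k-1$. A unitriangular change of basis as in \eqref{basis}, first in $u$ and then in $v$, shows that
\[
e_{i,j}=N_i(u)\,N_j(v)\qquad(1\le i\le x,\ \ 1\le j\le y)
\]
is also a $\Z$-basis of $S$. From $u^x=1$ we get $N_r(u)=aN_x(u)$ and $uN_x(u)=N_x(u)$. The latter gives $N_i(u)N_x(u)=iN_x(u)$. Arguing likewise for $v$, we obtain
\[
N_r(u)\,e_{i,j}=i\,a\,e_{x,j},\qquad N_s(v)\,e_{i,j}=j\,b\,e_{i,y}.
\]
These products span the ideal $\ideal{N_r(u),N_s(v)}$ over $\Z$. It suffices to take $i=1$ in the first family and $j=1$ in the second. So $H$ is the abelian group on the $x\times y$ array of generators $e_{i,j}$ with the relations
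\[
a\,e_{x,j}=0\quad(1\le j\le y),\qquad b\,e_{i,y}=0\quad(1\le i\le x).
\]
The corner generator $e_{x,y}$ vanishes, since $\gcd(a,b)=1$. The other $y-1$ generators in the last row each give a summand $\Z_a$, and the other $x-1$ in the last column each give a summand $\Z_b$. The remaining $(x-1)(y-1)$ generators are free. This proves \eqref{group}.

If $x\le y$, the isomorphism $\Z_a\oplus\Z_b\cong\Z_{ab}$ turns \eqref{group} into
\begin{equation}\label{invariant}
H\cong\Z_a^{\,y-x}\oplus\Z_{ab}^{\,x-1}\oplus\Z^{(x-1)(y-1)}.
\end{equation}
Since $a\mid ab\mid0$, uniqueness of the invariant factors of a finitely generated abelian group gives the stated Smith form.\qed

\begin{proof}[Proof of Corollary \ref{D}]
We pass from algebra to topology by the same two published facts as \cite{NW21}.
\begin{enumerate}
\item $M(r,s,n)$ is the $n$-fold cyclic cover of $S^3$ branched over $K(r,s)$ \cite[Lemma~1.1]{Mil}.
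\item Let $K\subset S^3$ be a $(1,1)$-knot, for example a torus knot. The fundamental group of its $n$-fold cyclic branched cover has a cyclic presentation on $n$ generators whose exponent-sum polynomial equals the Alexander polynomial of $K$ in $\Z[t]/\ideal{t^n-1}$, up to a unit (\cite[Theorem~3.1]{Mul} and \cite[Proposition~7]{CM}).
\end{enumerate}
Abelianizing this presentation gives $H_1(M)\cong H$. Now apply \eqref{invariant}, exchanging $r$ and $s$ if $y<x$.
\end{proof}

\end{document}
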